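# A short proof of the Cranston–Yancey theorem on partitions into an independent set and a forest with small components

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cranston and Yancey found the sharp sparsity condition under which a graph splits into an independent set and a forest whose components have at most $k$ vertices. We give a short, self-contained proof of their theorem in its full form, for precolored critical graphs and every $k\ge2$.

## 1. Introduction

Graphs are finite and simple. We write $e(R)$ for the number of edges inside a vertex set $R$, and $e(R,S)$ for the number of edges between disjoint sets $R$ and $S$. Fix $k\ge 2$ and put
$$m=\lfloor k/2\rfloor,\qquad h=k+m-1,\qquad c=2h+1,\qquad \varepsilon=h+2-3m .$$
Thus $(h,c,\varepsilon)=(3m-1,\,3k-1,\,1)$ for even $k$, and $(h,c,\varepsilon)=(3m,\,3k-2,\,2)$ for odd $k$.

A *weighted graph* is a graph $G$ with weights $w:V(G)\to\{1,\dots,k+1\}$ and a set of *marked* vertices. A *coloring* is a partition $(I,F)$ of $V(G)$ such that

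- $I$ is independent and contains no marked vertex, and
- $G[F]$ is a forest in which each component has total weight at most $k$.

We call $G$ *critical* if it has no coloring but every proper induced subgraph has one. An ordinary graph has all weights $1$ and no marks. Its colorings are called *$(I,F_k)$-colorings*.

The precolored graphs of [4] are weighted graphs, according to the following dictionary. The last column gives the coefficients used in [4].

| class of $v$ in [4] | marked | weight | $C(v)$ |
|---|---|---|---|
| $U_j$, $\ 0\le j<k$ | no | $j+1$ | $3h-3j$ |
| $I$ | no | $k+1$ | $h-1$ |
| $F_j$, $\ 1\le j\le k-m$ | yes | $j$ | $c-3j$ |
| $F_j$, $\ k-m<j\le k$ | yes | $j$ | $3(k-j)$ |

A precolored graph that is $(I,F_k)$-critical in the sense of [4] is critical in our sense. So the following statement contains the Main Theorem of [4].

**Theorem 1 (Cranston and Yancey).** *Every critical precolored graph $G$ satisfies $\sum_{v}C(v)-c\,|E(G)|\le-3$.*

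In particular, an ordinary graph with no $(I,F_k)$-coloring has a vertex set $R$ with $3h|R|-c\,e(R)\le -3$. Since $6h/c=3-3/c$, this gives the bound on maximum average degree.

**Corollary 2 (Cranston and Yancey).** *If $\operatorname{mad}(G)\le 3-3/c$, then $G$ has an $(I,F_k)$-coloring.*

**Previous work.** The case $k=2$ of Corollary 2 is due to Borodin and Kostochka [1]. Choi, Dross and Ochem [2] proved a weaker bound for components of bounded order. The general partition theorems of Nadara and Smulewicz [6] and of Grzesik, Kopfová, Kucheriya, Li and Prorok [5] have short proofs, but here they require $\operatorname{mad}(G)<3-2/(k+1)$, which is not sharp.

To my knowledge, the only previous proof of the sharp bound for all $k$ is that of [4]. It uses two gap lemmas and separate discharging arguments for even and odd $k$. For odd $k$ it also needs a long contraction and recoloring argument, and a classification of 30 possible components.

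**What is new.** The proof below uses one gap lemma, three short reductions and one count, which leaves four small configurations. Two things make this possible.

1. We replace the coefficients $C(v)$ by coefficients at least as large, all built from one subadditive function. This strengthens the theorem slightly. It also gives every nonempty proper vertex set of a minimal counterexample potential at least $h$. The bound in [4] is $h-1$, and only for sets that contain an edge.
2. For odd $k$, the extra unit is exactly what is needed to exclude a vertex of degree three with two light neighbors (Step 4). This removes the contraction argument, the second discharging rule and the classification.

The general plan, the reductions at vertices of degree at most two, the charges, and the last step for even $k$ follow [4]. The layout of Step 1, which deletes a set and treats one boundary edge specially, follows Yancey's gap lemma for forests of bounded degree [7]. A nonlinear potential on vertex weights appears in [3] for a related problem. No result from these papers is assumed.

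## 2. The potential

For $0\le j\le k+1$ define
$$\lambda(j)=\min\bigl\{3j,\ \max\{h+2,\ c-3(k-j)\}\bigr\}.$$
This function is nondecreasing, with increments at most $3$. Since $3m<h+2<3m+3$ and $h+2\le c<3k$, we have
$$\lambda(j)=3j\ \ (j\le m),\qquad \lambda(j)\ge h+2\ \ (j>m),\qquad \lambda(k)=c,\qquad \lambda(k+1)=c+3 .$$
It is subadditive:
$$\lambda(\min\{i+j,k+1\})\le\lambda(i)+\lambda(j).\tag{1}$$
Indeed, if $i$ or $j$ is at most $m$, this follows from the bound on the increments. Otherwise the right side is at least $2(h+2)=\lambda(k+1)$.

The *potential* of a vertex $v$, and of a vertex set $R$, is
$$p(v)=\begin{cases}3h-\lambda(w(v)-1)&\text{if $v$ is unmarked,}\\ c-\lambda(w(v))&\text{if $v$ is marked,}\end{cases}\qquad\qquad \rho(R)=\sum_{v\in R}p(v)-c\,e(R).$$

**Theorem 3.** *Every critical weighted graph $G$ satisfies $\rho(V(G))\le-3$.*

This implies Theorem 1, because $C(v)\le p(v)$ in each row of the table. The first and third rows use $\lambda(j)\le 3j$, and the second uses $\lambda(k)=c$. In the fourth, $c-3(k-j)\ge c-3(m-1)\ge h+2$, so $\lambda(j)\le c-3(k-j)$.

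For $0\le j\le k$, to *add $j$ to $v$* means to replace $w(v)$ by $\min\{w(v)+j,k+1\}$. The truncation does not affect colorings, since any weight above $k$ forces $v$ into $I$. The *cost* of an operation on $v$ is the resulting decrease in $p(v)$. Whatever the current weight and mark of $v$,
$$\text{adding $j$ costs at most $\lambda(j)$,}\qquad\text{and marking costs at most $h+2$.}\tag{2}$$
The first bound follows from (1) and monotonicity. For the second, marking an unmarked vertex of weight $w$ costs $3h-c+\lambda(w)-\lambda(w-1)\le (h-1)+3$.

## 3. Proof of Theorem 3

Let $G$ be a counterexample with as few vertices as possible, and let $V=V(G)$. So $G$ is critical and $\rho(V)\ge-2$. Every uncolorable weighted graph has a critical induced subgraph, so minimality gives:

> $(\ast)$ A weighted graph with fewer vertices than $G$ is colorable if all its nonempty vertex sets have potential at least $-2$.

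Being critical, $G$ is connected. Also $|V|\ge2$, because an uncolorable single vertex is marked and has weight $k+1$, and hence has potential $-3$.

Below, $S$ always denotes a nonempty vertex set, and $\rho'$ denotes potential in a modified graph $G'$.

### Step 1. Every nonempty set $R\subsetneq V$ has $\rho(R)\ge h$.

Choose such an $R$ with $r=\rho(R)$ minimum, and suppose that $r\le h-1$. Put $t=\max\{0,\lceil r/3\rceil\}$, so that $t\le m$ and $3t\ge r$. Fix an edge $uv$ with $u\in R$ and $v\notin R$.

Add $t$ to $u$ in $G[R]$ and color the result. If $t=0$, this is possible by criticality. If $t>0$, it is possible by $(\ast)$, since all potentials remain at least $r-3t\ge-2$.

Form $G'$ from $G-R$ by performing one operation for each edge $xy$ with $x\in R$ and $y\notin R$:

- if $x\in I$, mark $y$;
- if $x\in F$ and $xy\ne uv$, add $k$ to $y$;
- if $x\in F$ and $xy=uv$, add $k-t$ to $y$.

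By (2), each operation costs at most $c$, and the one for $uv$ costs at most $\max\{h+2,\,c-3t\}\le c-r$. So for $S\subsetneq V\setminus R$, the choice of $R$ gives
$$\rho'(S)\ge\rho(S)-c\,e(R,S)=\rho(R\cup S)-r\ge0 .$$
For $S=V\setminus R$, the saving at $uv$ gives
$$\rho'(S)\ge\rho(S)-c\,e(R,S)+r=\rho(V)\ge-2 .$$
Hence $G'$ has a coloring by $(\ast)$.

Combine the two colorings. Every edge leaving $R$ has ends of different colors, except that $u$ and $v$ may both lie in $F$. In that case $uv$ joins a tree of original weight at most $k-t$ to a tree of original weight at most $t$. So $G$ is colorable, a contradiction. $\square$

It follows that every nonempty set in $G$ has potential at least $-2$. Also *all weights in $G$ are at most $k$*, since a vertex of weight $k+1$ has potential $h-1$ or $-3$.

### Step 2. Every vertex has degree at least $2$.

Suppose that $v$ has a single neighbor $u$. If $v$ is unmarked, color $G-v$ and give $v$ the color not used on $u$.

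If $v$ is marked, form $G'$ by deleting $v$ and adding $w(v)$ to $u$. This costs at most $\lambda(w(v))=c-p(v)$. So $\rho'(S)\ge\rho(S\cup\{v\})\ge-2$ when $u\in S$, and all other potentials are unchanged. Color $G'$ by $(\ast)$ and put $v$ in $F$.

In both cases we have colored $G$, a contradiction. $\square$

Call a vertex $x$ *light* if it is unmarked, has degree $2$, and has weight at most $m$. To *absorb* $x$ is to delete it and add $w(x)$ to each of its two neighbors. Every coloring of the resulting graph extends to $x$: put $x$ in $I$ if both neighbors are in $F$, and in $F$ otherwise. In the latter case $x$ has at most one neighbor in $F$, and the weight of $x$ has already been counted there.

### Step 3. Every light vertex has weight exactly $m$.

Suppose that a light vertex $x$ has weight $j<m$, so $3j\le h-1$. Absorb $x$ to obtain $G'$. If $S$ contains at most one neighbor of $x$, then $\rho'(S)\ge h-3j>0$ by Step 1. If $S$ contains both, then
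$$\rho'(S)\ge\rho(S)-6j\ge\rho(S)-(h-1+3j)=\rho(S\cup\{x\})\ge-2 .$$
So $G'$ is colorable by $(\ast)$, and hence so is $G$, a contradiction. $\square$

### Step 4. Light neighbors are limited.

*Let $s\in\{1,2\}$. An unmarked vertex $u$ of degree $s+1$ with $w(u)+sm\le k$ has fewer than $s$ light neighbors. In particular, no two light vertices are adjacent.*

The last sentence follows from the case $s=1$, so we may use it when $s=2$.

Suppose that $X$ is a set of $s$ light neighbors of $u$. It is independent, so we can absorb its vertices in turn. Then $u$ is an unmarked vertex of degree $1$ and weight at most $k$. Delete $u$ to obtain $G'$. Any coloring of $G'$ extends to $u$ as in Step 2, and then to $X$. So by $(\ast)$ it suffices to show that $\rho'(S)\ge-2$ for all $S\subseteq V(G')$.

We have $\rho'(S)\ge\rho(S)-3m\,e(S,X)$. If $e(S,X)\le1$, this is at least $h-3m\ge-1$ by Step 1.

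Otherwise $e(S,X)=s=2$. The hypothesis $w(u)+2m\le k$ then forces $w(u)=1$ and $k$ odd. Thus $h=3m$ and $p(u)=3h$, and each vertex of $X$ has potential $2h+3$. For $T=S\cup X\cup\{u\}$ we obtain
$$\rho(T)+c\,e(S,\{u\})=\rho(S)+3h+2(2h+3)-4c=\rho(S)-h+2 .$$
The left side is at least $h$. If $T\ne V$, this is Step 1. If $T=V$, then the third neighbor of $u$ lies in $S$, so the left side is at least $c-2\ge h$. Therefore $\rho(S)\ge2h-2$, and $\rho'(S)\ge\rho(S)-2h\ge-2$. $\square$

### Step 5. Counting.

Let $L$ be the independent set of light vertices, and let $H=G-L$. For $v\in V(H)$, write $d(v)$ and $a(v)$ for its degrees in $G$ and in $H$. Define its *charge* as
$$\mu(v)=c\,d(v)-2p(v)-\varepsilon\,\bigl(d(v)-a(v)\bigr).$$
A light vertex $x$ has $c\,d(x)-2p(x)=-2\varepsilon$ by Step 3, and both its neighbors are in $H$. Hence
$$\sum_{v\in V(H)}\mu(v)=\sum_{v\in V}\bigl(c\,d(v)-2p(v)\bigr)=-2\rho(V)\le4.\tag{3}$$

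Divide the vertices of $H$ into three types. Their charges, in terms of $a=a(v)$, are as follows.

| type | description | $\mu$ for even $k$ | $\mu$ for odd $k$ |
|---|---|---|---|
| A | unmarked, $d=3$, $w=1$ | $a$ | $2a-3$ |
| B | unmarked, $d=2$, $w=m+1$ | $a+2$ | $2a-2$ |
| C | all others | $\ge a+4$ | $\ge 2a+2$ |

For types A and B, substitute $p=3h$ and $p=3h-3m$. For type C, the claim is that $(c-\varepsilon)d-2p\ge6-2\varepsilon$. Note that every marked vertex has $p\le c-3\le 3h-3$.

- If $d=2$, the vertex is marked or has $w\ge m+2$. So $p\le c-3$, which gives at least $6-2\varepsilon$.
- If $d=3$, it is marked or has $w\ge2$. So $p\le3h-3$, which gives at least $9-3\varepsilon$.
- If $d\ge4$, then $p\le3h$ gives at least $4(c-\varepsilon)-6h=6m-2\varepsilon$.

Each of these bounds is at least $6-2\varepsilon$.

### Step 6. Coloring $G$.

If every component of $H$ is a single vertex or an edge with both ends of type A, then $(L,V(H))$ is a coloring of $G$. So let $J$ be a component of $H$ of neither kind.

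**Even $k$.** All charges are nonnegative. The component $J$ has at least two edges, or it is a single edge with an end not of type A. Either way its charge is at least $4$. By (3) and the table, $J$ is a path AAA or an edge AB, and every other vertex of $H$ is isolated in $H$ and has type A.

Let $z$ be the middle vertex of the path, or the end of the edge that has type B. Then $z$ has exactly one light neighbor $x$, so $I=(L\setminus\{x\})\cup\{z\}$ is independent. The graph $H-z$ is edgeless with all weights $1$, and $x$ has one neighbor in it. So $G-I$ is a forest whose components have weight at most $m+1\le k$.

**Odd $k$.** By Step 4, a vertex of type A has at most one light neighbor, and a vertex of type B has none. So both types have $a\ge2$, and all charges are at least $1$.

A vertex of type C with a neighbor in $H$ would make the total charge at least $5$. Hence every component of $H$ is either a single vertex of type C, with charge at least $2$, or has minimum degree at least $2$ and so at least three vertices. By (3), $H=J$ and each vertex has charge at most $2$. Thus $a=2$ throughout, and $H$ is a cycle AAA, AAB or AAAA. The number of vertices of type A equals $e(L,V(H))=2|L|$, which rules out AAA.

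If $H$ is AAB, then $G$ is $K_4$ minus an edge. Let $I$ consist of its two vertices of degree $2$. Then $G-I$ is an edge of total weight $2$.

If $H$ is AAAA, let $I$ consist of two opposite vertices of $H$ together with every light vertex adjacent to neither. Each component of $G-I$ has at most one vertex of $H$ and at most one light vertex. So it is a tree of weight at most $m+1\le k$.

In every case $I$ is independent and contains no marked vertex, so we have colored $G$. This contradiction proves Theorem 3, and with it Theorem 1 and Corollary 2. $\blacksquare$

## 4. Sharpness

This section is not needed above. For completeness, we check briefly that the examples of Cranston and Yancey [4] show Corollary 2 to be best possible.

A *thread* is a path of length three with two new interior vertices, whose ends are allowed to coincide. Take disjoint triangles $T_0,\dots,T_n$. Label the vertices of each with $m$, $k-m$ and $m+1$, and call the first of them $v_i$. Join each $x\in T_i$ with label $b$ by $b-1$ threads to $v_{i-1}$, or to $x$ itself if $i=0$. *Block $i$* consists of $T_i$ and the interior vertices and edges of these threads. Finally, add one more thread from $v_n$ to itself. Call this ordinary graph $G_n$.

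*The graph $G_n$ has no coloring.* Given a coloring, we show by induction that $v_i$ lies in a component of $G_n[F]$ that has $k$ vertices in block $i$. Each thread of block $i$ gives its end in $T_i$ a neighbor in $F$. For $i=0$ this holds because $I$ is independent. For $i>0$ it holds because the neighbor of $v_{i-1}$ on the thread must be in $I$. So the vertices of $T_i$ labelled $k-m$ and $m+1$ are not both in $F$. Hence $v_i$ and one of them are in $F$, which gives the required $k$ vertices. The final thread then adds one vertex too many at $v_n$.

*We have $\operatorname{mad}(G_n)\to3-3/c$.* Consider $\rho(R)=3h|R|-c\,e(R)$. The interior vertices and edges of a thread contribute $-3$ if the whole thread, including its ends, lies in $R$. Otherwise they contribute a nonnegative amount. So the three vertices of $T_i$, when in $R$ and counted with their threads in block $i$, contribute at least $3k$, $6m$ and $3k-3$. Any two of these numbers sum to more than $c$, and all three sum to $3c$. Thus every block contributes at least $0$, and $\rho(R)\ge-3$.

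If $v_i\in R$ and $v_{i-1}\notin R$, then block $i$ contributes at least $3h-3\ge3$. Hence $\rho(R)<0$ only if $R$ contains all of $v_0,\dots,v_n$. Together with Corollary 2, this gives
$$3-\frac3c<\operatorname{mad}(G_n)\le3-\frac3c+\frac{6}{c(n+1)} .$$
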